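\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\name}{\mathsf{name}}

\title{Planar Graph Isomorphism with Nearly Linear Work\\ in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isomorphism of planar graphs can be decided in linear time [Hopcroft and Wong, STOC 1974], and it has long been known to be in NC. The known polylogarithmic-time algorithms, however, perform polynomially more work than the sequential one. The most economical of them, due to Gazit and Reif [SPAA 1990], is randomized and uses more than $n^{3/2}$ processors on graphs with $n$ vertices.

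We remove this polynomial gap with two deterministic algorithms for the CRCW PRAM. The first tests isomorphism of maps on the sphere with $n$ edges in $\cO(\log^2 n)$ time and optimal $\cO(n)$ work. It shrinks a map by a constant factor per round without making any arbitrary choice, even where the map is locally periodic. The second computes a canonical labelling of an arbitrary planar graph in $\cO(\log^2 n)$ time and $\cO(n\log\log n)$ work, which is also the work of the parallel planarity test of Ramachandran and Reif.
\end{abstract}

\section{Introduction}

Planar graphs were among the first classes for which the isomorphism problem was solved efficiently. By Whitney's theorem~\cite{Whitney}, a 3-connected planar graph has only one embedding in the sphere up to reflection, so comparing two such graphs amounts to comparing embedded graphs, or \emph{maps}. Weinberg~\cite{Weinberg} did this in quadratic time and Hopcroft and Tarjan~\cite{HTiso} in $\cO(n\log n)$ time. Hopcroft and Wong~\cite{HW} then gave a linear-time algorithm for planar graphs. Their method has since been worked out in detail, and extended to maps on other surfaces, by Kawarabayashi et al.~\cite{KMNZ}.

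We study the parallel complexity of the following two tasks:
\begin{itemize}
\item \textbf{isomorphism testing}: decide whether two given graphs (or maps) are isomorphic, and if so output an isomorphism.
\item \textbf{canonical labelling}: number the vertices of a given graph with $1,\ldots,n$ in such a way that isomorphic inputs become identical graphs.
\end{itemize}
A parallel algorithm is measured by its time and by its \emph{work}, the total number of operations. The usual goal is polylogarithmic time with work close to the best sequential running time. For planar graphs this has been achieved for connected and biconnected components~\cite{HagerupPlanar}, triconnected components~\cite{FRT}, planarity testing~\cite{RR}, shortest paths~\cite{KS}, and finding a fixed subgraph~\cite{GH}.

For isomorphism, only the time is well understood. Miller and Reif~\cite{MR} showed that logarithmic time suffices with polynomially many processors; see also~\cite{JK,Verbitsky}. Planar graphs can in fact be canonized in logarithmic space~\cite{DLNTW}, and their isomorphism can be maintained under edge updates in constant parallel time with polynomial work~\cite{DKTVZ}. To the best of our knowledge, the smallest work of a polylogarithmic-time algorithm is still that of Gazit and Reif~\cite{GR}. Given separator trees of both graphs, their Monte Carlo algorithm takes $\cO(\log n)$ time on $\cO(n^{3/2}\sqrt{\log n})$ processors. The separator trees take a further $\cO(\log^2 n)$ time to build.

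This leaves two questions. Can maps on the sphere be compared in polylogarithmic time with linear work? And can arbitrary planar graphs be compared, or even canonically labelled, in polylogarithmic time with nearly linear work? We answer both affirmatively and without randomization.

For maps, Section~\ref{sec:maps} gives an algorithm with $\cO(\log^2 n)$ time and $\cO(n)$ work. Like~\cite{HW,KMNZ}, we repeatedly remove loops and parallel edges and contract edges whose endpoints look different. Such reductions alone are slow in parallel: inside a large piece of a regular grid all vertices look the same, and the piece is only eroded from its border. Our main step handles all such pieces at once. Euler's formula implies that, unless local differences are plentiful, a constant fraction of the vertices lie in regions modelled on a group with a finite-index subgroup generated by two commuting elements. We show that one can leave such a region by repeating one fixed sequence of moves and then another, unless it is the whole map. Two applications of list ranking then suffice to contract all these regions. A related idea, following straight lines from the irregular vertices, was used by Eppstein et al.~\cite{EGKT} to partition quadrilateral meshes canonically. The constants in our bounds are large, and we have not tried to optimise them.

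For arbitrary planar graphs, Section~\ref{sec:graphs} gives a canonical labelling algorithm with $\cO(\log^2 n)$ time and $\cO(n\log\log n)$ work. As in~\cite{MR,DLNTW}, we decompose the graph into a tree of triconnected components. We process this tree by heavy paths, so that each component is encoded in just one of $\cO(\log n)$ phases. The factor $\log\log n$ comes only from known subroutines for sorting, least rotations, triconnected components and planar embedding. We leave open whether it can be removed.

\section{Preliminaries}
\label{sec:prelim}

A construction is \emph{invariant} if every isomorphism between two inputs carries the output for the first input to the output for the second.

Every edge of a multigraph consists of two opposite \emph{darts}, and $\alpha(d)$ is the dart opposite to $d$. A \emph{map} is a connected multigraph embedded in the oriented sphere. It is given by $\alpha$ and by its \emph{rotation} $\sigma$, where $\sigma(d)$ is the dart following $d$ counterclockwise around its tail. The faces are the cycles of the permutation $d\mapsto\sigma(\alpha(d))$, and $\ell(d)$ is the length of the face containing $d$. The two sides of the edge of $d$ are thus the faces containing $d$ and $\sigma(d)$. A face of length 2 is a \emph{digon}. An isomorphism of maps is a bijection of their darts that commutes with $\alpha$ and $\sigma$, and preserves the labels of darts if there are any.

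We use the deterministic priority CRCW PRAM with words of $\cO(\log n)$ bits and a polynomial address space. When a subroutine is run on many instances at once, processors are allotted in proportion to their sizes, and small instances are batched and solved sequentially. We need the following known results.

\begin{lemma}[\cite{AM,JaJa,Vishkin}]
\label{lem:basic}
On inputs of size $n$, each of the following takes $\cO(\log n)$ time and $\cO(n)$ work: prefix sums for a constant-time associative operation; list ranking; computing depths, subtree sizes and preorder numbers in an ordered rooted tree; string matching.
\end{lemma}

We apply list ranking to collections of linear and circular lists. Every element learns whether its list is circular, the length of the list, and its own position in it, counted from an arbitrary element in the circular case.

\begin{lemma}[\cite{AHNR,HagerupStrings,JR}]
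\label{lem:strings}
Given strings of total length $N=\cO(n)$ whose symbols are integers polynomial in $n$, one can sort them lexicographically, and find a lexicographically least rotation of each, in $\cO(\log n)$ time and $\cO(N\log\log n)$ work.
\end{lemma}

\begin{lemma}[\cite{HagerupPlanar,FRT,RR}]
\label{lem:decomp}
The connected components, blocks, triconnected components and an embedding of a simple planar graph with $n$ vertices can be computed in $\cO(\log n)$ time and $\cO(n\log\log n)$ work.
\end{lemma}

We also use the classification of two-dimensional orbifolds. For us, an \emph{orbifold} is a closed connected orientable surface $S$ with finitely many marked points of orders $m_1,\ldots,m_r\in\{1,2,\ldots,\infty\}$. Its \emph{group} is obtained from the fundamental group of $S$ minus the marked points by declaring trivial, for every finite $m_j$, the $m_j$-th power of the loop around the $j$-th point. Its \emph{characteristic} is $\chi=\chi(S)-\sum_j(1-1/m_j)$, where $1/\infty=0$.

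\begin{lemma}[see {\cite[\S2]{Scott}} and {\cite[Chapter 13]{Thurston}}]
\label{lem:orbifold}
Consider an orbifold with group $\Gamma$ and characteristic $\chi$.
\begin{enumerate}[(i)]
\item If $\chi<0$, then $\chi\le -1/42$.
\item If $\chi>0$, then $\Gamma$ is finite.
\item If $\chi=0$ and some order is infinite, then $\Gamma$ is $\Z$ or the infinite dihedral group.
\item If $\chi=0$ and all orders are finite, then $\Gamma$ has a subgroup of finite index isomorphic to $\Z^2$.
\end{enumerate}
\end{lemma}

Ignoring points of order 1, the orbifolds in (iii) are the spheres with orders $(\infty,\infty)$ and $(2,2,\infty)$. Those in (iv) are the torus and the spheres with orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$.

\section{A Work-Optimal Algorithm for Maps}
\label{sec:maps}

No single dart of a symmetric map can be chosen invariantly. We will instead compute an invariant family of a constant number of cyclic orders of the darts. We first explain why this is enough.

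Let $M$ be a map with $m$ labelled darts and let $C$ be a cyclic order of them. The cyclic string $s(M,C)$ has one symbol for each dart $d$, in the order $C$. This symbol consists of the label of $d$ and the numbers of steps, modulo $m$, from $d$ to $\sigma(d)$ and from $d$ to $\alpha(d)$ along $C$. A bijection of darts that takes $C$ to $C'$ is an isomorphism from $M$ to $M'$ exactly when it takes $s(M,C)$ to $s(M',C')$. Hence, given nonempty invariant families of cyclic orders, two maps are isomorphic if and only if a string of the first is a rotation of a string of the second.

The cyclic orders will not depend on the labels, and the map need not be recoverable from the smaller maps that we build on the way. All we require of a reduction is invariance. It is convenient to work with maps whose vertices have no rotational symmetry.

\begin{definition}[ported map]
A \emph{ported map} is a map with one distinguished dart leaving each vertex. The darts leaving $v$ are numbered with the \emph{ports} $0,\ldots,\deg(v)-1$, starting from the distinguished dart and following $\sigma$. Isomorphisms of ported maps preserve the ports.
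\end{definition}

For a word $w$ over the ports, $v\cdot w$ denotes the end of the walk that starts at $v$ and leaves its successive vertices through the ports listed in $w$, provided that these ports exist.

We turn $M$ into a ported map by drawing a small circle around every vertex and erasing its interior. The result has one vertex for each dart $d$ of $M$, and the ports $0,1,2$ of this vertex lead to $\alpha(d)$, $\sigma(d)$ and $\sigma^{-1}(d)$. It therefore suffices to find an invariant family of cyclic orders of the \emph{vertices} of a ported map.

The algorithm proceeds in rounds. Let $H$ be the current ported map and $N$ its number of vertices. If $N\le2$, there is only one cyclic order, and we return it. Otherwise we perform the four steps below, which either find the family directly or replace $H$ with a ported map on at most $(1-\varepsilon)N$ vertices, for a constant $\varepsilon>0$.

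\subsection{Step 1: Cleaning}

We delete all loops, and then simultaneously delete every edge that has a digon on both sides. The remaining darts of each vertex are renumbered in the order of their old ports. Define the \emph{curvature} of a vertex of the resulting map as
\[
\kappa(v)=1-\frac{\deg(v)}{2}+\sum_{d\text{ leaving }v}\frac{1}{\ell(d)} .
\]

\begin{lemma}
\label{lem:clean}
After Step 1, $H$ is connected, $\sum_v\kappa(v)=2$, and $\kappa(v)\le 1-\deg(v)/12$ for every $v$. In particular, $H$ has fewer than $12N$ darts.
\end{lemma}

\begin{proof}
Consider the map after its loops are deleted. Since $N\ge3$, every digon is bounded by two distinct parallel edges. Link two edges if they bound a common digon. This groups the edges into paths and cycles, each consisting of edges with the same two endpoints. A cycle would contain all edges at both endpoints, contradicting connectivity and $N\ge 3$. So we delete exactly the inner edges of each path. This keeps $H$ connected, merges the digons of the path into one, and leaves the other faces unchanged.

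Now every edge has a face of length at least 3 on one side and at least 2 on the other, so $1/\ell(d)+1/\ell(\sigma(d))\le5/6$ for every $d$. Summing over the darts leaving $v$ gives $\sum_d1/\ell(d)\le 5\deg(v)/12$, which is the claimed bound on $\kappa(v)$. The sum of all curvatures is the number of vertices, minus the number of edges, plus the number of faces, and hence equals 2. Together these give $2\le N-\sum_v\deg(v)/12$.
\end{proof}

\subsection{Step 2: Classifying the Vertices}

Let $L=1008$. The \emph{type} of a vertex $v$ of degree $k\le12$ is the triple $(k,\rho,\lambda)$, defined as follows. If $d$ leaves $v$ through port $i$, then $\rho(i)$ is the smaller of 12 and the port of $\alpha(d)$, and $\lambda(i)$ is $\ell(d)$ if $\ell(d)\le L$ and $\infty$ otherwise. All vertices of degree above 12 share one additional type. The number of possible types is a constant.

\begin{definition}[consistent type]
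A type $(k,\rho,\lambda)$ is \emph{consistent} if $\rho$ is an involution of $\{0,\ldots,k-1\}$ and, on every cycle of the permutation $\pi(i)=(\rho(i)+1)\bmod k$, the function $\lambda$ is constant and is either $\infty$ or a multiple of the length of the cycle.
\end{definition}

\begin{lemma}
\label{lem:consistent}
If all vertices within distance $L$ of $v$ have the same type $(k,\rho,\lambda)$, then this type is consistent.
\end{lemma}

\begin{proof}
The neighbours of $v$ have degree $k$, so $\rho(i)<k$ is the actual port of the opposite dart. Reversing a dart twice gives $\rho(\rho(i))=i$. On its face, the dart at port $i$ of $v$ is followed by the dart at port $\pi(i)$ of a neighbour, so $\lambda(\pi(i))=\lambda(i)$. If $\lambda(i)$ is finite, the whole face lies within distance $L$ of $v$ and its darts have ports $i,\pi(i),\pi^2(i),\ldots$ in this order. It closes after $\lambda(i)$ steps, so $\pi^{\lambda(i)}(i)=i$.
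\end{proof}

With a consistent type $\tau=(k,\rho,\lambda)$ we associate the number
$\chi_\tau=1-k/2+\sum_i1/\lambda(i)$
and a group $\Gamma_\tau$. Its generators are the ports, and its relators are the words
\begin{equation}
\label{eq:relators}
i\,\rho(i)\quad\text{for every }i,\qquad\qquad
i\,\pi(i)\cdots\pi^{\lambda(i)-1}(i)\quad\text{for every $i$ with }\lambda(i)<\infty .
\end{equation}
We call $\tau$ \emph{tame} if it is consistent and $\chi_\tau\ge0$. A tame type is \emph{Euclidean} if $\chi_\tau=0$ and all $\lambda(i)$ are finite.

\begin{lemma}
\label{lem:types}
If $\tau$ is consistent but not tame, then $\chi_\tau\le-1/42$. If $\tau$ is tame, there are nonempty words $x,y$ over the ports that commute in $\Gamma_\tau$ and generate a subgroup of finite index. Unless $\tau$ is Euclidean, $y$ can be chosen to be trivial in $\Gamma_\tau$.
\end{lemma}

\begin{proof}
Take a disc whose boundary is divided into sides $0,\ldots,k-1$, and glue side $i$ to side $\rho(i)$ so as to obtain an orientable surface. If $\rho(i)=i$, this means folding side $i$ at its midpoint, which we mark with order 2. The corner preceding side $i$ is identified with the corner preceding side $\pi(i)$. So each cycle $Z$ of $\pi$ gives one point, which we mark with order $\lambda(i)/|Z|$, where $i\in Z$.

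By van Kampen's theorem the group of this orbifold is $\Gamma_\tau$, the generator $i$ being the loop from the centre of the disc through side $i$. Its characteristic is $\chi_\tau$: the disc contributes $1$, a pair of glued sides $-1$, a folded side together with its midpoint $-1/2$, and the point of a cycle $Z$ contributes $\sum_{i\in Z}1/\lambda(i)$. The claims now follow from Lemma~\ref{lem:orbifold}. Every element of $\Gamma_\tau$ is represented by a nonempty word, because $\rho(i)$ is the inverse of $i$.
\end{proof}

\begin{example}
In a square grid whose ports point east, north, west and south, an inner vertex has $k=4$, $\rho(i)=(i+2)\bmod4$ and $\lambda(i)=4$. This type is Euclidean with $\Gamma_\tau=\Z^2$, and we can take $x=0$ and $y=1$. In a cycle of length above $L$ in which port 0 always points the same way, $k=2$, $\rho(i)=1-i$ and $\lambda(i)=\infty$. This type is tame but not Euclidean, $\Gamma_\tau=\Z$, and we can take $x=0$ and $y=01$.
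\end{example}

\paragraph{Choosing the radius.}
For every tame type $\tau$, fix $x$ and $y$ as in Lemma~\ref{lem:types}, words $\bar x$ and $\bar y$ representing their inverses, and an ordered finite set $T$ of words representing the right cosets of $\langle x,y\rangle$. We suppress the dependence on $\tau$ and write $e$ for the empty word. The following finitely many identities hold in $\Gamma_\tau$:
\begin{enumerate}[(a)]
\item $xy=yx$, $x\bar x=e$ and $y\bar y=e$;
\item for every $t\in T$ and every port $i$, one identity $t\,i=w\,t'$, where $t'\in T$ and $w$ is a concatenation of copies of $x,\bar x,y,\bar y$;
\item $y=e$, if $\tau$ is not Euclidean.
\end{enumerate}
The relators $i\,\rho(i)$ give each generator a two-sided inverse, so~\eqref{eq:relators} also presents $\Gamma_\tau$ as a monoid. Each identity therefore has a derivation: a finite sequence of words from one side to the other, in which every step inserts or deletes a relator. Fix one derivation for each identity of each tame type, and let $R\ge L$ be an upper bound on the lengths of all words in these derivations. The words $x,y$, the sets $T$ and the constant $R$ do not depend on the input, and are built into the algorithm.

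\begin{definition}[calm and deep vertices]
A vertex is \emph{calm} if it has degree at most 12 and all vertices within distance $R$ of it have its type. It is \emph{deep} if it is calm and its type is tame.
\end{definition}

Step 2 computes all types and finds the deep vertices. This takes constant time per vertex, since the search around a vertex stops as soon as it meets a degree above 12. Observe that adjacent deep vertices have the same type.

\begin{lemma}
\label{lem:identities}
If $v$ is deep and $w=w'$ is one of the identities (a)--(c) of its type, then $v\cdot w=v\cdot w'$.
\end{lemma}

\begin{proof}
Every word of the derivation has length at most $R$, so it defines a walk from $v$ all of whose vertices have the type of $v$. Within such a walk, a relator of the first kind traverses an edge and returns along it, and a relator of the second kind goes once around a face. So no step of the derivation changes the end of the walk.
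\end{proof}

Let $D$ be the set of deep vertices, and let $B$ be the set of vertices that have a neighbour of a different type. One of these two sets is large.

\begin{lemma}
\label{lem:count}
$|D|+12^R|B|\ge N/85$.
\end{lemma}

\begin{proof}
A vertex of degree above 12 has curvature at most $-1/12$ by Lemma~\ref{lem:clean}. If $v$ is calm but not deep, its type $\tau$ is consistent by Lemma~\ref{lem:consistent}, and Lemma~\ref{lem:types} gives
$\kappa(v)\le\chi_\tau+12/L\le-1/42+1/84=-1/84$.
Let $U$ be the set of all other vertices. As no curvature exceeds 1, we have $2\le|U|-(N-|U|)/84$, and so $|U|\ge N/85$.

A vertex $v\in U\setminus D$ has degree at most 12 and is not calm. Take a shortest path from $v$ to a vertex of a different type and drop its last vertex. What remains has length less than $R$, ends in $B$, and has all its vertices of degree at most 12. Hence $|U\setminus D|\le|B|\sum_{j<R}12^j\le12^R|B|$.
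\end{proof}

\subsection{Step 3: Leaving the Periodic Regions}

The next lemma is the heart of the algorithm. It shows that the words $x$ and $y$ can trap a walk among deep vertices only if the map has no other vertices.

\begin{lemma}
\label{lem:escape}
Let $v$ be deep, and suppose that for all $i,j\ge0$ the walk from $v$ along $y^jx^i$ visits only deep vertices. Let $X=\{v\cdot y^jx^i: i,j\ge0\}$. Then every vertex of $H$ equals $u\cdot t$ for some $u\in X$ and $t\in T$, and every vertex of $H$ is deep.
\end{lemma}

\begin{proof}
All vertices of $X$ are deep and have the type $\tau$ of $v$, so Lemma~\ref{lem:identities} applies to each of them. Clearly $X$ is closed under following $x$. We claim that $v\cdot y^jx^iy=v\cdot y^{j+1}x^i$. This is trivial for $i=0$. For $i>0$ let $u=v\cdot y^jx^{i-1}$. Then $u\cdot xy=u\cdot yx$, and by induction $u\cdot y=v\cdot y^{j+1}x^{i-1}$, which proves the claim. So $X$ is also closed under following $y$.

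Since $u\cdot x\bar x=u$ for $u\in X$, following $x$ is injective on the finite set $X$. It is thus a permutation of $X$, and following $\bar x$ is its inverse. The same holds for $y$. Consequently, $X$ is closed under following any of $x,\bar x,y,\bar y$.

Let $Y=\{u\cdot t:u\in X,\ t\in T\}$. The words of $T$ have length at most $R$, so all vertices of $Y$ have type $\tau$. For $u\cdot t\in Y$ and any port $i$, identity (b) gives $u\cdot t\,i=(u\cdot w)\cdot t'\in Y$. So $Y$ contains all neighbours of its vertices, and by connectivity it contains every vertex. All vertices of $H$ then have the same tame type, and hence are deep.
\end{proof}

If all vertices are deep, we stop and return the family given by the following lemma. Let $c$ be the largest size of $T$ over all tame types.

\begin{lemma}
\label{lem:terminal}
If all vertices of $H$ are deep, a nonempty invariant family of at most $c$ cyclic orders of its vertices can be computed in $\cO(\log N)$ time and $\cO(N)$ work.
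\end{lemma}

\begin{proof}
All vertices have the same tame type $\tau$. Following port $i$ is undone by following port $\rho(i)$, so following any word permutes the vertices. If $\tau$ were Euclidean, every vertex would have curvature $\chi_\tau=0$, contradicting Lemma~\ref{lem:clean}. So identity (c) applies, and $y$ fixes every vertex. The sets $X$ of Lemma~\ref{lem:escape} are therefore the cycles of the permutation $u\mapsto u\cdot x$. By that lemma each of them has at least $N/|T|$ elements, so there are at most $c$ of them.

Each cycle $X$ yields one cyclic order. Represent every vertex as $u\cdot t$ with $u\in X$ and with $t\in T$ as early as possible. This representation is unique, as following $t$ is a permutation. Order the vertices first by the place of $u$ on the cycle and then by $t$. As a cyclic order, the result does not depend on where we start reading $X$, so the family of all these orders is invariant. It is computed by list ranking, a constant number of passes over the vertices, and prefix sums.
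\end{proof}

From now on, suppose that some vertex is not deep. A \emph{height function} assigns an integer to every vertex, and a vertex \emph{descends} if it has a neighbour of smaller height.

\begin{lemma}
\label{lem:height}
An invariant height function for which every deep vertex descends can be computed in $\cO(\log N)$ time and $\cO(N)$ work.
\end{lemma}

\begin{proof}
Create a state $(u,p)$ for every $u\in D$ and $0\le p<|x|$, where $x=x[0]x[1]\cdots$ is the word of the type of $u$. If $u\cdot x[p]$ is deep, the successor of $(u,p)$ is $(u\cdot x[p],(p+1)\bmod|x|)$. Otherwise $(u,p)$ has no successor. A state $(u',(p+1)\bmod|x|)$ can be the successor only of $(u'\cdot\rho(x[p]),p)$, so the $\cO(N)$ states form disjoint linear and circular lists. Let $D_1$ consist of the deep vertices that have a state on a linear list. For $u\in D_1$, let $a(u)$ be one plus the smallest distance from such a state to the end of its list. Thus $1\le a(u)\le RN$.

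Let $D_2=D\setminus D_1$, and repeat the construction with $D_2$ in place of $D$ and $y$ in place of $x$. We claim that for every $v\in D_2$ the new state $(v,0)$ lies on a linear list. Otherwise the walk from $v$ along $yyy\cdots$ stays in $D_2$. Then no vertex $v\cdot y^j$ is in $D_1$, so the walk from each of them along $xxx\cdots$ stays in $D$. By Lemma~\ref{lem:escape} all vertices are deep, contrary to our assumption. We can thus define $b(v)$ for every $v\in D_2$ from the new lists, just as $a$ was defined from the old ones. Set
\[
h(v)=\begin{cases}
0 & \text{if }v\notin D,\\
a(v) & \text{if }v\in D_1,\\
RN+b(v) & \text{if }v\in D_2.
\end{cases}
\]
Let $v\in D_1$, and let $(v,p)$ be a state attaining $a(v)$. The neighbour $v\cdot x[p]$ is either outside $D$, or in $D_1$ with a smaller value of $a$. Likewise, $v\in D_2$ has a neighbour that is either outside $D_2$, or in $D_2$ with a smaller value of $b$. So every deep vertex descends. The definition of $h$ involves no choices, and $h$ is computed by two applications of list ranking.
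\end{proof}

\subsection{Step 4: Contracting}

Number the possible types once and for all. We consider three invariant height functions: the number of the type of a vertex, the negative of this number, and the function of Lemma~\ref{lem:height}. We take the first one that maximises the number of descending vertices. Every vertex of $B$ descends for one of the first two functions, and every vertex of $D$ descends for the third. By Lemma~\ref{lem:count}, the number of descending vertices is at least
\begin{equation}
\label{eq:progress}
\max\{|B|/2,|D|\}\ge\varepsilon N,\qquad\text{where }\varepsilon=\frac{1}{85\,(1+2\cdot12^R)} .
\end{equation}

Each descending vertex selects the edge at its smallest port that leads to a smaller height. The selected edges form an invariant forest, whose roots are the vertices that do not descend. We contract every tree of this forest to a single vertex, and obtain a map $H'$ on at most $(1-\varepsilon)N$ vertices.

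To define the ports of $H'$, we walk around each tree, starting with the dart at port 0 of its root. The dart after $d$ is $\sigma(\alpha(d))$ if the edge of $d$ is selected, and $\sigma(d)$ otherwise. This tour visits once every dart whose tail is in the tree. It meets the darts of unselected edges in their order around the contracted vertex, and we give them ports in this order. We also store, for the contracted vertex, the list of the vertices of the tree in the order in which the tour meets their darts with port 0. Both $H'$ and these lists are invariant, and they are computed by ranking the tours.

We then continue with $H'$. Given a cyclic order of the vertices of $H'$, we obtain one for $H$ by replacing every vertex with its list.

\begin{theorem}
\label{thm:orders}
There is a constant $c$ such that, given a map with $m$ darts, a nonempty invariant family of at most $c$ cyclic orders of its darts can be computed deterministically in $\cO(\log^2m)$ time and $\cO(m)$ work.
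\end{theorem}

\begin{proof}
We build the ported map on $m$ vertices and run rounds until at most two vertices remain or Lemma~\ref{lem:terminal} applies. We then expand the resulting cyclic orders through the rounds in reverse. All steps are invariant, and expanding does not increase the number of orders.

By~\eqref{eq:progress}, at most $(1-\varepsilon)^jm$ vertices remain after $j$ rounds, so there are $\cO(\log m)$ rounds. The first round starts with $3m$ darts. By Lemma~\ref{lem:clean}, a round on $N$ vertices passes fewer than $12N$ darts to the next one. A round, including the compaction of its arrays and the later expansion, consists of constant-time local operations and a constant number of list rankings and prefix sums. It thus takes $\cO(\log m)$ time and work linear in the size of its input. These sizes are bounded by a geometric series with sum $\cO(m)$.
\end{proof}

\begin{corollary}
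\label{cor:maps}
Isomorphism of two maps on the sphere with $n$ edges and labelled darts can be tested deterministically in $\cO(\log^2n)$ time and $\cO(n)$ work. The same holds for 3-connected planar graphs given with embeddings.
\end{corollary}

\begin{proof}
For each of the at most $c^2$ pairs of cyclic orders, we search for $s(M,C)$ in $s(M',C')$ written twice, using Lemma~\ref{lem:basic}. An occurrence gives an isomorphism. For 3-connected graphs, by Whitney's theorem it suffices to compare the first map with the second and with its mirror image.
\end{proof}

\section{A Canonical Labelling Algorithm for Planar Graphs}
\label{sec:graphs}

Let $G$ be a simple planar graph with $n$ vertices. We decompose $G$ into a tree of pieces that are either trivial or covered by Theorem~\ref{thm:orders}. We then give integer names to subtrees by sorting, as in the classical algorithm for tree isomorphism~\cite{AHU}. The tree may have linear depth, so we name entire heavy paths~\cite{ST} at a time. Heavy paths that respect isomorphisms, with the heavy child treated apart from its siblings, were used for comparing labelled trees by Bernardini et al.~\cite{BBG}. Here we must also decide how to flip each piece on a path, and the best choice for one piece may depend on pieces far below it.

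\subsection{The Decomposition Tree}

A \emph{block} is a maximal 2-connected subgraph or a bridge. A 2-connected graph has a unique decomposition into triconnected components~\cite{Tutte,HTtri}, which we recall. It is a tree in which every node has a \emph{skeleton}: a cycle, a simple 3-connected graph, or two vertices joined by parallel edges. Each edge of the graph is a \emph{real} edge of exactly one skeleton. The skeletons of adjacent nodes have in common two vertices and one \emph{virtual} edge joining them, and the nodes containing any given vertex form a subtree. The skeletons have linear total size, and are planar if the graph is.

We combine these decompositions into one rooted tree $\cT$.
\begin{enumerate}
\item For each connected component with an edge, root its tree of blocks and cut vertices at the centre. The centre is a single node, because all leaves are blocks and so the diameter is even. In every non-root block, replace the parent cut vertex with a private copy, marked as a \emph{ghost}.
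\item Decompose each block into triconnected components, regarding a bridge as one skeleton with one real edge. If the resulting tree has two centres, insert between them a node whose skeleton consists of their two common vertices and two virtual edges. Root the tree at its centre. The \emph{poles} of a non-root node are the two vertices that it shares with its parent. No other node of $\cT$ will have poles.
\item Create a node with a one-vertex skeleton for every isolated vertex and for every cut vertex chosen as a root. Now each vertex $v$ of $G$ occurs in exactly one skeleton as neither a pole nor a ghost. Call this node the \emph{home} of $v$.
\item For every block with a parent cut vertex $v$, make the root node of the block a child of the home of $v$. We say that it \emph{hangs} at $v$. Finally, create a root whose skeleton is one vertex, marked as a \emph{dummy}, and hang the top node of every connected component at it.
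\end{enumerate}
The construction is invariant, and $\cT$ with its skeletons has size $\cO(n)$. It takes $\cO(\log n)$ time and $\cO(n\log\log n)$ work by Lemmas~\ref{lem:basic}--\ref{lem:decomp}; the centre of a tree is the middle of a longest path, which is found by two farthest-node computations. We recover $G$ from $\cT$ by gluing the skeletons at the poles, identifying each ghost with the vertex at which its block hangs, and deleting the dummy and the virtual edges.

A skeleton with at least three vertices is a cycle or is 3-connected. So if $\sigma$ is the rotation of one of its embeddings, the set $\{\sigma,\sigma^{-1}\}$ is invariant. For all such nodes $\mu$ in parallel, we compute an embedding and apply Theorem~\ref{thm:orders} to it and to its mirror image. This gives a nonempty invariant family $\cC(\mu)$ of at most $2c$ pairs $(M,C)$, where $M$ is an embedding of the skeleton and $C$ is a cyclic order of its darts.

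The \emph{rank} of a node is $\lfloor\log_2 s\rfloor$, where $s$ is the number of nodes in its subtree. At most one child has the same rank as its parent, and we call it \emph{special}. The edges to special children partition $\cT$ into \emph{paths}, as in the centroid decomposition of~\cite{CV}. No ties need to be broken, so the paths are invariant. The topmost node of a path is its \emph{head}. Every non-special child is a head of smaller rank than its parent.

\subsection{Encoding a Node}

An \emph{orientation} of a node is an ordering of its poles. A node without poles has just the empty orientation. We will compute an integer $\name(\mu,o)$ for every head $\mu$ and every orientation $o$ of $\mu$. This is done in phases $r=0,1,\ldots,\cO(\log n)$, where phase $r$ processes the nodes of rank $r$.

Let $\mu$ have rank $r$. Each dart from $u$ to $v$ in its skeleton gets a \emph{token}. The token is one of the reserved symbols $\mathsf{real}$, $\mathsf{parent}$ and $\mathsf{special}$ if the edge is real, shared with the parent, or shared with the special child, respectively. If the edge is shared with another child $\mu'$, the token is $\name(\mu',(u,v))$. A hanging child gets the token $\mathsf{special}$ if it is special, and its name otherwise.

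For each vertex of the skeleton, form a string from its mark (ghost, dummy or none) and the sorted tokens of the children of $\mu$ hanging at it. We sort all these strings of phase $r$ and remove duplicates. The \emph{colour} of a vertex is the position of its string in this list.

\begin{definition}[code and exit]
Let $o$ be an orientation of $\mu$ and let $\nu$ number the vertices of its skeleton with $1,2,\ldots$ The \emph{code} of $(\mu,o,\nu)$ is the string consisting of:
\begin{enumerate}
\item the numbers of vertices and edges of the skeleton;
\item the values of $\nu$ on the poles in the order $o$, or $0,0$ if there are no poles;
\item the colours of the vertices in the order $\nu$;
\item the sorted list of triples $(\nu(u),\nu(v),z)$, one for each dart from $u$ to $v$ with $\nu(u)<\nu(v)$, where $z$ is the token of the dart.
\end{enumerate}
If $\mu$ has a special child with poles, the \emph{exit} is the orientation of this child that lists its poles by increasing $\nu$. Otherwise the exit is the empty orientation.
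\end{definition}

All codes of $\mu$ have the same length, which is linear in the size of the skeleton and determined by their first two symbols. We only consider a constant number of numberings, called the \emph{options} for $(\mu,o)$. If the skeleton has at most two vertices, every numbering is an option. Otherwise, for every $(M,C)\in\cC(\mu)$, we pick one or two starting darts as follows.
\begin{description}
\item[Case 1:] $\mu$ has poles. Take the dart of the edge shared with the parent that is directed according to $o$.
\item[Case 2:] $\mu$ has no poles, but shares an edge with its special child. Take both darts of this edge.
\item[Case 3:] neither holds. Label every dart with its token and the colour of its tail, and take any one dart at which a least rotation of $s(M,C)$ begins.
\end{description}
Each starting dart gives one option: read $C$ from this dart, and number the vertices in the order of their first appearance as a tail.

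\begin{lemma}
\label{lem:options}
Let $\psi$ be an isomorphism between the decomposition trees of $G$ and $G'$, and suppose that $\psi$ preserves the names computed before phase $r$. Then phase $r$ has the same list of colour strings for $G$ and $G'$. Moreover, for every node $\mu$ of rank $r$ and every orientation $o$, $\psi$ carries the set of pairs (code, exit) of the options for $(\mu,o)$ to that for $(\psi(\mu),\psi(o))$.
\end{lemma}

\begin{proof}
The isomorphism preserves marks and tokens, and hence the colour strings and the colours. The family $\cC(\mu)$ is invariant, so the only choice that need not commute with $\psi$ is that of the starting dart in Case 3. If two darts both begin a least rotation, the shift along $C$ from one to the other preserves $s(M,C)$. It is therefore an automorphism of the skeleton that preserves colours and tokens, and it takes one numbering to the other. As there are no poles, the two numberings have the same code, and in Case 3 the exit is empty.
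\end{proof}

\subsection{Encoding a Path}

Consider a path $\mu_1,\ldots,\mu_q$ of rank $r$, listed from its head, and an orientation $o$ of $\mu_1$. A \emph{run} chooses an orientation and an option at every node of the path. The orientation of $\mu_1$ must be $o$, and that of $\mu_{i+1}$ must be the exit of the option chosen at $\mu_i$. The \emph{string} of a run is the concatenation of its $q$ codes. There may be exponentially many runs, but the lexicographically least string is easy to find.

\begin{lemma}
\label{lem:run}
Given the lexicographic order of the codes of the options at every node, a run with the least string can be found in $\cO(\log n)$ time and $\cO(q)$ work.
\end{lemma}

\begin{proof}
Let $A_1=\{o\}$. Given a nonempty set $A_i$ of orientations of $\mu_i$, let $K_i$ be the least code of an option for an orientation in $A_i$, and let $A_{i+1}$ be the set of exits of all these options with code $K_i$. All codes of a node have equal length, and every partial run can be extended. So, by induction, $K_1\cdots K_i$ is the least string of a partial run on the first $i$ nodes, and $A_{i+1}$ is the set of last exits of the partial runs attaining it. In particular, the least string is $K_1\cdots K_q$.

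The function $A_i\mapsto A_{i+1}$ has at most three possible arguments, so it can be tabulated at every node independently in constant time. Prefix sums under composition then give all sets $A_i$. Next, for each element of $A_{i+1}$, fix an orientation in $A_i$ and an option for it that has code $K_i$ and this exit. This defines a function from $A_{i+1}$ to $A_i$. The set $A_{q+1}$ contains only the empty orientation, and composing these functions backwards from it, again by prefix sums, yields the run.
\end{proof}

We store such a run for every head $\mu$ of rank $r$ and every orientation $o$. We sort the strings of these runs and remove duplicates, and we let $\name(\mu,o)$ encode $r$ and the position of the string in the resulting list. This completes phase $r$. The sorted lists of colour strings and of run strings from all phases together form the \emph{dictionary} of $G$.

\begin{lemma}
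\label{lem:dictionary}
Isomorphic graphs have the same dictionary, and the roots of their decomposition trees have the same name.
\end{lemma}

\begin{proof}
An isomorphism of the graphs induces an isomorphism $\psi$ of their decomposition trees. Suppose that $\psi$ preserves the names computed before phase $r$. By Lemma~\ref{lem:options}, the lists of colour strings of phase $r$ agree, and corresponding heads with corresponding orientations have the same set of strings of runs. They thus have the same least string. So the lists of run strings agree too, and $\psi$ preserves the names of phase $r$. The lemma follows by induction.
\end{proof}

\subsection{Numbering the Vertices}

We now go through the ranks in decreasing order, starting with the empty orientation of the root. Once the orientation of a head is known, its stored run fixes a numbering $\nu$ at every node of its path. Every non-special child with poles is then oriented by increasing values of the numbering of its parent.

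Next we order the children of every node. The hanging children come first, sorted by the number of the vertex at which they hang and then by token. They are followed by the other children, sorted by their triples in the code. Ties are broken arbitrarily. Finally, we sort the vertices of $G$ by the preorder number of their home and then by their number within it, and label them $1,\ldots,n$ in this order.

\begin{theorem}
\label{thm:main}
A canonical labelling of a planar graph with $n$ vertices can be computed deterministically on a CRCW PRAM in $\cO(\log^2n)$ time and $\cO(n\log\log n)$ work.
\end{theorem}

\begin{proof}
Replace the vertices of every skeleton with their numbers. The \emph{numbered subtree} of a node $\mu$ consists of its ordered subtree and, for each node in it, the following data: the numbered skeleton with its marks and its real and virtual edges, the numbers of the poles in the order of the chosen orientation, and the number or pair of numbers at which each child is attached. These data also say how to glue the skeletons, since the first pole of a child is always the one with the smaller number in its parent.

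We claim that, for a head $\mu$ with chosen orientation $o$, the numbered subtree of $\mu$ is determined by $\name(\mu,o)$ and the dictionary. We use induction on the rank. The name gives the string of the chosen run, and this string splits uniquely into codes. Together with the colour strings, each code gives the numbered skeleton of its node, the numbers of the poles, and the ordered sequence of attachment places and tokens of the children. The child with token $\mathsf{special}$ is described by the next code. Any other child is a head of smaller rank whose token is its name for its chosen orientation, so its numbered subtree is determined by induction. In particular, tied children have identical numbered subtrees and attachment places, and their order does not matter. This proves the claim.

The graph $G$, with its vertices replaced by their labels, can be read off the numbered subtree of the root. By the claim and Lemma~\ref{lem:dictionary}, it is the same for isomorphic inputs.

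It remains to bound the cost. Building $\cT$ and embedding the skeletons takes $\cO(\log n)$ time and $\cO(n\log\log n)$ work. By Theorem~\ref{thm:orders}, the families $\cC(\mu)$ take $\cO(\log^2n)$ time and $\cO(n)$ work in total. We sort the nodes by rank, path and depth, so that the data of each phase are stored consecutively.

Let $N_r$ be the total size of the skeletons of rank $r$ plus the number of their children. Then $\sum_rN_r=\cO(n)$. A node has a constant number of options, and all symbols are integers polynomial in $n$. Phase $r$ thus consists of a constant number of sorts, least-rotation computations and prefix sums on inputs of total size $\cO(N_r)$. By Lemmas~\ref{lem:basic}, \ref{lem:strings} and~\ref{lem:run}, it takes $\cO(\log n)$ time and $\cO(N_r\log\log n)$ work. The pass in decreasing order of rank obeys the same bounds, and the final labelling needs one preorder computation and a constant number of sorts. Summing over the $\cO(\log n)$ ranks gives the stated bounds.
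\end{proof}

Two canonically labelled graphs are compared by sorting their edges. If they are identical, matching equal labels gives an isomorphism.

\begin{corollary}
Isomorphism of planar graphs with $n$ vertices can be tested deterministically on a CRCW PRAM in $\cO(\log^2n)$ time and $\cO(n\log\log n)$ work.
\end{corollary}

\end{document}
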